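# A complete dichotomy for ordering a graph to avoid one ordered induced subgraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed ordered graph $H$, the problem Ord$(H)$ asks whether the vertices of an input graph can be ordered so that $H$ does not occur as an ordered induced subgraph. We determine its complexity for every $H$. It is known to be polynomial when $H$ has at most three vertices. For each $k\ge4$, we show that it is polynomial for six ordered graphs on $k$ vertices and NP-complete for all the others. This completes the classification begun by Duffus, Ginn and Rödl in 1995. The best previous hardness theorem, due to Kun and Nešetřil, requires $H$ or its complement to be 2-connected.

## 1. Introduction

An *ordered graph* is a graph with a linear order on its vertices. An *occurrence* of an ordered graph $H$ in $(G,<)$ is an induced subgraph that is isomorphic to $H$ by an order-preserving map. An ordering with no occurrence is *$H$-free*. The problem Ord$(H)$ asks whether a given graph has an $H$-free ordering, and it belongs to NP. Recognition of chordal graphs and of comparability graphs are two examples.

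**Previous work.** Damaschke [2] studied graph classes defined by such orderings. Hell, Mohar and Rafiey [9] proved that every family of forbidden ordered graphs on three vertices gives a polynomial problem. Feuilloley and Habib [6] listed all the resulting classes, and singled out the P/NP dichotomy for larger patterns as an essential problem.

Duffus, Ginn and Rödl [4] proved that Ord$(H)$ is NP-complete for almost all 2-connected $H$. They conjectured this for every 2-connected $H$ that is not complete, and Kun and Nešetřil [11] recently proved the conjecture. Kun and Nešetřil also showed that finite *families* of forbidden ordered graphs capture every problem in NP up to polynomial equivalence. Families therefore have no dichotomy unless P = NP. Parameterized versions are studied in [3].

For a single $H$, this leaves the infinitely many cases in which neither $H$ nor its complement is 2-connected. These include every ordering of the four-vertex path, the claw and the paw. Individual hard cases were known, such as monotone paths, which encode colouring. We settle all cases.

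**Theorem 1.** *Let $H$ be an ordered graph. Then* Ord$(H)$ *is solvable in polynomial time if*

1. *$H$ has at most three vertices, or*
2. *$H$ or its complement is a complete graph, or is a star whose centre is the first or the last vertex.*

*In every other case* Ord$(H)$ *is NP-complete. It then remains NP-complete either on graphs of bounded maximum degree or on their complements. Under the Exponential Time Hypothesis (ETH), it has no $2^{o(n)}$-time algorithm on $n$-vertex graphs.*

The cases in item 2 are solved by greedy elimination. So the variety of tractable classes found on three vertices does not continue for a single larger ordered graph.

The *patterns* of [6] may also leave pairs undecided, so that an occurrence is free to have an edge or a non-edge there. We do not classify all of these, but one part of our proof applies to them. A *block* of a graph is a maximal 2-connected subgraph or a bridge. Call a block *dominant* if it is not complete and has more vertices than every other block.

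**Theorem 2.** *Let $P$ be a pattern such that the graph of its prescribed edges, or the graph of its prescribed non-edges, has a dominant block. Then it is NP-complete to decide whether a graph has an ordering that avoids $P$.*

**Method.** If $H$ is 2-connected and gadgets are glued without short cycles, every occurrence of $H$ lies inside one gadget. This idea underlies [11] and goes back to the use of sparse incomparability in [5]. With cut vertices, occurrences spread over several gadgets.

We make use of these occurrences. Lemma 5 is a version of sparse incomparability that forces every bounded tree of gadgets to appear, in every order compatible with a single ordering of the variables. Our gadgets also contain private vertices of small degree, and the spread-out occurrences force these vertices into prescribed positions. The proof does not use the hardness results of [4, 11].

## 2. Preliminaries

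Reversing the order of $H$ does not change Ord$(H)$. Complementing $H$ corresponds to complementing the input. We use both symmetries freely, and we write $k=|V(H)|$.

### 2.1 The polynomial cases

The case $k\le3$ is proved in [9].

In item 2 we may assume, after reversal, that every permutation of the last $k-1$ vertices is an automorphism of $H$. Call a vertex $v$ of a graph *removable* if no induced embedding of the unordered graph $H$ sends the first vertex of $H$ to $v$. An ordering is $H$-free exactly when each vertex is removable in the subgraph induced by itself and the later vertices. Removability can be tested in polynomial time and is inherited by induced subgraphs. Hence repeatedly deleting any removable vertex decides the problem.

### 2.2 Five families

The *bull* consists of a path $a,b,c,d$ and a vertex $z$, its *nose*, adjacent to $b$ and $c$. A *pendant* is a vertex of degree one.

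**Lemma 3.** *Let $H$ be a graph on $k\ge4$ vertices that is neither complete nor edgeless. Then $H$ or its complement has a dominant block, or is a star, the path $P_4$, a clique $K_{k-1}$ with one pendant, or the bull.*

*Proof.* Suppose that $H$ has a non-complete block $B$ that is not dominant. Then another block $B'$ satisfies $|B'|\ge|B|\ge4$. For some vertex $v$, the graph $H-v$ splits into two parts with no edge between them, containing $B-v$ and $B'-v$ respectively. The complement of $H-v$ is then 2-connected and not complete. It lies in a block of $\overline H$ with at least $k-1$ vertices, and this block is dominant.

We may thus assume that all blocks of $H$ and of $\overline H$ are complete. Then $H$ has no induced $C_4$, $C_5$, $2K_2$, $K_4-e$ or $K_2+2K_1$. Excluding the first three implies that $V(H)$ splits into a clique $K$ and an independent set $I$ [7]. Choose $K$ as large as possible. Since $K_4-e$ is excluded, each vertex of $I$ has at most one neighbour in $K$.

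If $|I|=1$, then $H$ is a clique with a pendant or the complement of a star. Let $|I|\ge2$. Any two vertices of $I$ have at most one common non-neighbour in $K$, so $|K|\le3$.

If $|K|=3$, each vertex of $I$ has a neighbour, and these neighbours are distinct. Three vertices in $I$ would give $K_2+2K_1$, so $H$ is the bull.

Let $|K|=2$. If both vertices of $K$ have neighbours in $I$, then excluding $K_2+2K_1$ gives $H=P_4$. Otherwise $H$ is a star together with at most one isolated vertex. If there is an isolated vertex, $\overline H$ is a clique with a pendant. ∎

### 2.3 Source problems

Let NAE $=\{0,1\}^3\setminus\{000,111\}$. We use Schaefer's theorem [12] in the following form (see [1]). Let $\Delta$ be a finite set of Boolean relations. Suppose that none of the six operations $0$, $1$, $\wedge$, $\vee$, majority and $x\oplus y\oplus z$ preserves all of $\Delta$. Then NAE is definable from $\Delta$ using equality, conjunction and existential quantification, and satisfiability over $\Delta$ is NP-complete.

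We need three cases.

* **NAE-SAT.** Equality is defined by $\exists z\,(\mathrm{NAE}(x,x,z)\wedge\mathrm{NAE}(y,y,z))$.
* **1-in-$t$-SAT**, for $t\ge3$, without negations. None of the six operations preserves this relation. Equality is defined by two clauses that share $t-1$ new variables.
* **SAT$_{\ell,r}$**, for $\ell,r\ge1$ with $\ell+r\ge3$. A clause lists $\ell+r$ literals, possibly repeated, and says that the number of true ones is not $\ell$.

In the last case, take the clause with $\ell$ copies of $x$ and $r$ copies of $y$, and the clause with $x,y$ exchanged. Together they define equality. With a negation they define disequality, which rules out the first four operations. Now let $v$ be a vector of weight $\ell$. It is the majority of three allowed vectors $v\oplus e_i$. Also $v_i=v_j$ for some $i\ne j$, and $v$ is the sum of the allowed vectors $v\oplus e_i$, $v\oplus e_j$ and $v\oplus e_i\oplus e_j$. So Schaefer's theorem applies.

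By replacing the occurrences of a variable with a chain of equal variables, we may assume in all three problems that each variable occurs a bounded number of times. In 1-in-$t$-SAT we may also assume that the variables of each clause are distinct. We will also use 3-colouring of graphs of bounded degree [8]. All four problems admit linear-size reductions from 3-SAT.

An instance of *Betweenness* asks for a linear order of a set of points satisfying conditions "$y$ is between $x$ and $z$", where $x,y,z$ are distinct. A *cyclic shift* of an order moves an initial segment to the end.

**Lemma 4.** *From an NAE-SAT instance $\varphi$ with boundedly many occurrences of each variable, one can construct a Betweenness instance of linear size. It is a union of instances $I_c$ of bounded size, and each point belongs to boundedly many of them. Moreover:*

1. *If $\varphi$ is satisfiable, some order satisfies all the $I_c$.*
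2. *If there is an order such that each $I_c$ is satisfied by some cyclic shift of it, then $\varphi$ is satisfiable.*

*Proof.* Give each variable $v$ three points $v^-,v^0,v^+$. For a clause $c=(v_1,v_2,v_3)$, add points $p_i,s_i,t_i$ for $i\in\mathbb Z_3$. By conditions on consecutive triples, $I_c$ says that the sequences
$$(s_i,v_i^-,v_i^0,v_i^+,t_i)\qquad\text{and}\qquad(s_i,p_i,p_{i+1},t_i)$$
are monotone.

Given a satisfying assignment, make $(v^-,v^0,v^+)$ increasing if $v$ is true and decreasing otherwise. Order the $p_i$ so that $p_i<p_{i+1}$ exactly when $v_i$ is true. This is possible because the three values are not all equal. Put $s_i$ and $t_i$ at opposite ends, as required.

Conversely, call $v$ true if $(v^-,v^0,v^+)$ is increasing in some cyclic shift of the order. In a shift satisfying $I_c$, the variable $v_i$ is true exactly when $p_i<p_{i+1}$. The three values therefore cannot all be equal. ∎

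In particular, Betweenness with bounded occurrences is NP-hard. So is *Non-betweenness* with bounded occurrences, whose conditions say "$y$ is not between $x$ and $z$". Indeed, a betweenness condition is a conjunction of two such conditions.

## 3. Sparse blow-ups

A *gadget* is a graph with at least two distinguished vertices, its *terminals*. Its other vertices are *private*.

A *network* consists of variables and *constraints*. A constraint is a gadget whose terminals are labelled by variables, with repetitions allowed. An *edge constraint* $XY$ is a single edge whose ends are terminals labelled $X$ and $Y$. The *degree* of a network is the largest number of constraints containing one variable.

A *blow-up* of a network is a graph $G$ built as follows. Take disjoint sets $V_X$ of size $N$, called *clouds*, one for each variable $X$. Then add some *copies* of each constraint. In a copy, the terminals are distinct vertices of the clouds named by their labels, and the private vertices are new. The edges of $G$ are the edges of the copies.

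The blow-up is *$g$-sparse* if the bipartite incidence graph between copies and cloud vertices has no cycle of length at most $2g$. For $g\ge4$, sparsity has the following consequences.

* Two copies share at most one vertex, and every copy is an induced subgraph.
* Every cycle of $G$ of length at most $g$ lies in one copy. Hence so does every 2-connected subgraph with at most $g$ vertices.
* A vertex outside a copy $Q$ has at most one neighbour in $Q$. Outside neighbours of distinct terminals of $Q$ are distinct and non-adjacent.

A *tree of copies* is an abstract graph built from one *root* copy of a constraint by repeatedly attaching a new copy of a constraint. The new copy shares exactly one vertex with the earlier part. That vertex must be a terminal, with the same label, on both sides.

Let $\prec$ be a linear order of the variables. A *plan* for $\prec$ is a tree of copies with at most $g$ terminals, together with a linear order of its terminals in which a smaller label always comes earlier. Terminals with equal labels may be ordered arbitrarily.

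A *realization* of a plan in $(G,<)$ is an embedding as an induced subgraph that sends each copy to a copy of the same constraint and preserves the order of the terminals. Nothing is required of the positions of private vertices.

**Lemma 5.** *Fix a finite set of gadgets and integers $D$, $C$ and $g\ge4$. There are a constant $N$ and a deterministic polynomial algorithm that, given a network of degree at most $D$, constructs a $g$-sparse blow-up $G$ of linear size and bounded maximum degree with the following property.*

*For every ordering $<$ of $G$, there is an order $\prec$ of the variables such that every plan for $\prec$ has realizations with more than $CN$ different root copies.*

*More precisely, each plan has nonempty sets $A_\tau$, one for each terminal $\tau$ of its root, with this property. Whenever $A'_\tau\subseteq A_\tau$ and $|A'_\tau|\ge|A_\tau|/2$ for all $\tau$, more than $CN$ roots of realizations have every $\tau$ in $A'_\tau$.*

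*Proof.* Call two variables *close* if a chain of at most $g$ constraints joins them. Each variable is close to at most $D'$ others, for a constant $D'$. Put
$$\delta=\frac1{2g(g+2)(D'+1)}.$$

**Step 1: construction.** We build a $g$-sparse blow-up satisfying:

(∗) For every constraint, and every choice for each of its terminals of at least $\delta N$ vertices in the corresponding cloud, more than $CN$ copies have all their terminals in the chosen sets.

Greedily colour the variables and constraints with a constant number $M$ of colours, so that any two at distance at most $2g$ in the incidence graph of the network get different colours. The *type* of a constraint consists of its colour and the list $(c_1,\dots,c_h)$ of the colours of its labels. There are boundedly many possible types.

For each possible type, consider the tuples $((c_1,n_1),\dots,(c_h,n_h))$ of distinct elements of $[M]\times[N]$. Select each independently with probability $KN^{1-h}$, where $K$ is a large constant.

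For large $N$, a product of $h$ sets of size at least $\delta N$ contains at least $\delta^hKN/2$ selected tuples in expectation. There are at most $2^{hN}$ such products for each type. By Chernoff's bound, if $K$ is large enough, then with probability tending to 1 each product contains more than $(C+1)N$ selected tuples of its type.

The expected number of incidence cycles through $j$ elements and $j$ selected tuples is $O(N^j\cdot N^{-j})=O(1)$. So with probability tending to 1, deleting at most $N$ tuples destroys all such cycles with $j\le g$.

Fix a large $N$ and one successful outcome. This is a finite object that does not depend on the input. For a constraint with labels $X_1,\dots,X_h$, and each remaining tuple of its type, add a copy with terminals $(X_i,n_i)\in V_{X_i}=\{X_i\}\times[N]$.

Property (∗) holds, the size is linear, and the degree is bounded. In an incidence cycle of length at most $2g$, distinct variables and distinct constraints have distinct colours. Such a cycle would therefore project injectively to a cycle in the fixed object. Hence $G$ is $g$-sparse.

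**Step 2: ordering the variables.** Let $m=\lfloor N/(D'+1)\rfloor$. Scan $(G,<)$ from left to right. For each unfinished variable $X$, collect the scanned vertices of $V_X$ in a set $S_X$. When $|S_X|$ reaches $m$, declare $X$ finished, and empty $S_Y$ for every unfinished $Y$ close to $X$.

Each set is emptied at most $D'$ times and loses fewer than $m$ vertices each time. So every variable finishes. Let $\prec$ be the order of finishing. If $X\prec Y$ are close, then the final set $S_X$ entirely precedes the final set $S_Y$.

**Step 3: realizing a plan.** The labels in a plan are pairwise close. We can therefore give each terminal $\tau$, with label $X$, a set $J_\tau\subseteq S_X$ of size $\lfloor m/g\rfloor\ge(g+2)\delta N$, so that these sets follow one another in the planned order.

Define $A_\tau\subseteq J_\tau$ from the leaves of the tree towards the root. Keep $v\in J_\tau$ if, for every child copy attached at $\tau$, the graph $G$ has a copy of that constraint with $\tau$ at $v$ and each other terminal $\sigma$ in $A_\sigma$. By induction and (∗), each child copy excludes fewer than $\delta N$ vertices. Hence $|A_\tau|\ge2\delta N$.

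Now apply (∗) to the sets $A'_\tau$ at the root. Each resulting copy extends to the whole tree. The extension is injective and correctly ordered, by the choice of the sets $J_\tau$. It is induced, since an additional edge would create an incidence cycle of length at most $2g$. ∎

### Conventions

Each reduction below builds a network of bounded degree and linear size, and outputs the graph $G$ of Lemma 5. The plans we use have size bounded in terms of $H$. We take $g\ge k$ and $C$ sufficiently large in terms of $H$.

For *completeness* we turn a solution of the source problem into an $H$-free ordering. To *list the clouds* in a given order means to place them one after another, each ordered arbitrarily.

For *soundness* we fix an $H$-free ordering $<$ and take $\prec$ from Lemma 5. We display an occurrence of $H$ by listing its vertices in increasing order.

The *first* and *last neighbour* of a vertex are the extreme elements of its neighbourhood. A copy is *typical* if it contains neither the first nor the last neighbour of any of its terminals. A constraint with $h$ terminals has at most $2hN$ atypical copies. So every plan has a realization with a typical root.

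To *enrich* a network, add an edge constraint $XY$ whenever $X$ and $Y$, possibly equal, are labels of a common constraint.

The terminals of a copy cut the order into open intervals, called *slots*. We include the two end intervals. A copy is *rich* if it is typical and has the following property:

> For any two terminals and any choice of a slot for each, the terminals have outside neighbours in those slots. If the slots coincide, both relative orders of the neighbours are available.

Take a constraint that was present before enrichment, with its terminals ordered $\tau_1,\dots,\tau_h$ compatibly with $\prec$. Form a plan by putting $2h$ leaves in every slot, attached in turn to $\tau_1,\dots,\tau_h,\tau_1,\dots,\tau_h$. Give these leaves the label of a terminal bounding the slot. Every typical root of a realization of this plan is rich. Consequently there are more than $N$ rich copies with the prescribed terminal order, even after passing to halves $A'_\tau$ as in Lemma 5.

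## 4. Dominant blocks

Let $B$ be a dominant block of $H$. Identify its vertices, in order, with $1,\dots,\beta$. Let $\Gamma$ be the automorphism group of the unordered graph $B$.

If all permutations of some $\beta-1$ vertices were automorphisms, $B$ would be complete, edgeless, a star or the complement of a star. But $B$ is 2-connected and not complete. Hence there are indices $i\le\beta-2$ and $j\ge2$ such that the transpositions $(i\;\,i{+}1)$ and $(j\;\,j{+}1)$ are not in $\Gamma$.

A tuple $(x_1,\dots,x_\beta)$ of distinct variables is *$\Gamma$-ordered* if $x_{\gamma(1)}<\dots<x_{\gamma(\beta)}$ for some $\gamma\in\Gamma$. An *atom* requires a tuple not to be $\Gamma$-ordered. Equivalently, a copy of the graph $B$ placed on that tuple must not be an occurrence of the ordered graph $B$.

We can also require a tuple to be $\Gamma$-ordered. To do so, impose the atoms $(x_{\pi(1)},\dots,x_{\pi(\beta)})$ for all $\pi\notin\Gamma$.

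**Lemma 6.** *It is NP-hard, by a linear-size reduction, to decide whether a set of atoms with boundedly many occurrences of each variable is satisfiable.*

*Proof.* Start from Lemma 4. For each $I_c$, with point set $W$, add two sequences of new variables $e_1,\dots,e_n$ and $e'_1,\dots,e'_n$. Here $n$ is a large constant. For every $x\in W$, require every subsequence of length $\beta$ of
$$(e_1,\dots,e_n,\ x,\ e'_1,\dots,e'_n)$$
to be $\Gamma$-ordered.

For each condition "$y$ is between $x$ and $z$" of $I_c$, impose all atoms of the forms

* $(\alpha,y,x,z,\alpha')$ and $(\alpha,y,z,x,\alpha')$, with $y$ in position $i$;
* $(\alpha,x,z,y,\alpha')$ and $(\alpha,z,x,y,\alpha')$, with $y$ in position $j+1$.

Here $\alpha$ and $\alpha'$ range over the subsequences of $e$ and $e'$ of the appropriate lengths.

Suppose the Betweenness instance has a solution. Put all the sequences $e$ before it and all the sequences $e'$ after it, each increasing. The required subsequences are then increasing.

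A violated atom of the first form would give $\gamma\in\Gamma$ that fixes everything outside $\{i,i+1,i+2\}$ and has $\gamma(i+1)=i$. Thus $\gamma$ is $(i\;\,i{+}1)$ or a 3-cycle. If a 3-cycle is a graph automorphism, its three vertices form a clique or an independent set and have the same neighbours elsewhere. In both cases $(i\;\,i{+}1)\in\Gamma$, a contradiction. The second form is symmetric.

Conversely, suppose an order satisfies all atoms, and fix $I_c$. Choose half of $e$ and half of $e'$ so that one half entirely precedes the other. By the pigeonhole principle and the Erdős–Szekeres theorem, these halves contain monotone subsequences $E$ and $E'$ of length $\beta$, each forming an interval of $E\cup E'\cup W$.

If $E$ is decreasing, then $\Gamma$ contains the reversal of $[\beta]$. Reversing the order then preserves all atoms, so we may assume that $E$ is increasing.

If an element of $W\cup E'$ precedes $E$, consider the tuple consisting of $\beta-1$ elements of $E$ followed by that element. It is $\Gamma$-ordered, so $(1\;2\,\cdots\,\beta)\in\Gamma$. Cyclic shifts then preserve all atoms, so we may assume that $E$ precedes $W\cup E'$.

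Now let $2\le s\le\beta$. If $E'$ is decreasing, then $\beta-s$ elements of $E$ and $s$ elements of $E'$ show that $\Gamma$ contains the reversal of the last $s$ positions. If $E'$ is increasing and precedes some $x\in W$, then $\beta-s$ elements of $E$, the point $x$ and $s-1$ elements of $E'$ show that $\Gamma$ contains an $s$-cycle on the last $s$ positions.

In either case, induction on $s$ shows that $\Gamma$ contains all permutations of the last $s$ positions. This is impossible for $s=\beta$. Hence $E<W<E'$, and both $E$ and $E'$ are increasing.

The atoms with $\alpha\subseteq E$ and $\alpha'\subseteq E'$ now forbid $y$ to be first or last in its triple. Since reversal preserves betweenness, a cyclic shift of the original order satisfies $I_c$. Lemma 4 finishes the proof. ∎

**The network.** Turn each atom into a constraint with gadget $B$, all of whose vertices are terminals. As further gadgets without private vertices, take the other blocks of $H$ and the edgeless graph on two vertices. For each atom, add these gadgets with every possible labelling by variables of that atom.

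*Completeness.* List the clouds in an order satisfying the atoms. An occurrence of $H$ would contain the ordered graph $B$ as a subgraph. This subgraph lies in one copy. Since $B$ is dominant, that copy has gadget $B$, and the subgraph is the whole copy. Its atom would then be violated.

*Soundness.* Suppose $\prec$ violates an atom. Identify the gadget of that atom with the block $B$ so that labels increase along the order of $H$. Extend this to a nondecreasing labelling of $V(H)$ by the same variables.

Now build $H$ from $B$ by attaching its other blocks one at a time, using the edgeless gadget to reach other components. This is a plan, and any realization is an occurrence of $H$. Hence $\prec$ satisfies all atoms.

This proves hardness when $H$ has a dominant block. In the completeness argument, $H$ is avoided even as a non-induced ordered subgraph. In the soundness argument, the occurrence found is induced. Taking $H$ to be the graph of prescribed edges of a pattern, after complementing if necessary, therefore proves Theorem 2. ∎

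## 5. Stars

Let $H$ be a star with $\ell\ge1$ leaves before its centre and $r\ge1$ leaves after it, where $\ell+r\ge3$. We reduce from SAT$_{\ell,r}$.

The network has one variable for each literal, and an edge constraint joining each literal to its negation. Each clause gives a star with a private centre and $\ell+r$ terminal leaves, labelled by the literals of the clause. The graph $G$ is triangle-free.

*Completeness.* List the true clouds, then all private centres, then the false clouds. Each cloud vertex has all its neighbours on one side. Each private centre has degree $\ell+r$, and the number of its earlier neighbours is not $\ell$. So the ordering is $H$-free.

*Soundness.* Call a literal true if it precedes its negation in $\prec$. Suppose a clause has exactly $\ell$ true literals. Use it as the root of a plan, and attach $k$ leaves to each terminal by edge constraints.

In a realization, a true terminal has at least $r$ later neighbours. It therefore has fewer than $\ell$ earlier neighbours. Hence at most $k^2N$ roots have a true terminal after the centre. Symmetrically, at most $k^2N$ roots have a false terminal before the centre. Any other root is an occurrence of $H$, a contradiction. ∎

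## 6. Paths on four vertices

Let the edges be $ab$, $bc$ and $cd$. We describe $H$ by the word listing its vertices in increasing order.

Complementation exchanges the leaves of $P_4$ with its inner vertices. We may therefore assume that the first vertex is the leaf $a$. Complementation followed by reversal takes $acdb$ to $abdc$, and $adcb$ to $adbc$. Four cases remain.

All gadgets in this section are trees. Thus $G$ has no triangle or 4-cycle, and every four-vertex path in $G$ is induced.

### 6.1 The path $abcd$

Reduce from 3-colouring, with one edge constraint for each edge of the input graph. Given a 3-colouring, list the clouds by colour. There is then no increasing path on four vertices.

Conversely, a $\prec$-increasing path on four vertices in the input graph gives a plan whose realization is $H$. So there is no such path. Colour each vertex by the length of a longest increasing path ending there. This is a proper 3-colouring. ∎

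### 6.2 The path $abdc$

Use the network of Section 5 for SAT$_{1,2}$.

*Completeness.* List the centres with no true terminal, then the true clouds, then the false clouds, and then the other centres.

The first two groups together form an independent set. So in an occurrence of $H$, the vertices $b,d,c$ would all lie in the last two groups. But within those groups, each vertex has at most one earlier neighbour. Indeed, a centre in the last group has at most one false terminal.

*Soundness.* Define truth as in Section 5. Suppose a clause has one true terminal $x$ and two false terminals $y<y'$, and call its centre $s$. Using edge constraints, attach a path $x,c,d$ with $x<d<c$, where $d$ has the label of $x$. Also attach a leaf $a$ to $y$, with $a<y$.

Consider any realization. If $s<x$, then $(s,x,d,c)$ is an occurrence of $H$. If $s>y'$, then $(a,y,y',s)$ is one. So $x<s<y'$.

A neighbour $e$ of $y'$ between $s$ and $y'$ would give the occurrence $(x,s,e,y')$. Hence $s$ is the last of the earlier neighbours of $y'$. The vertex $y'$ therefore determines the root, and there are at most $N$ roots. This contradicts Lemma 5. ∎

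### 6.3 The path $acbd$

An ordering of $G$ is $H$-free exactly when, for every edge $uv$ with $u<v$, either $u$ is the first neighbour of $v$ or $v$ is the last neighbour of $u$.

Reduce from Non-betweenness. For "$Y$ is not between $X$ and $Z$", take a path $s,r,s'$ of private vertices and terminals $x,y,y',z$ labelled $X,Y,Y,Z$. Join $s$ to $x$ and $y$. Join $s'$ to $y'$ and $z$.

*Completeness.* List the clouds according to a solution. Insert $s,r,s'$ consecutively into the gap between clouds that is next to $V_Y$, on the side of $V_X$ and $V_Z$.

Then $x,y$ are the extreme neighbours of $s$, one on each side of it. The same holds for $y',z$ and $s'$, and for $s,s'$ and $r$. Every edge thus satisfies the condition above.

*Soundness.* By symmetry, suppose $X\prec Y\prec Z$. Take a typical copy with $x<y<y'<z$.

The vertex $s$ is not an extreme neighbour of $x$ or of $y$. So $x$ and $y$ must be the two extreme neighbours of $s$, which gives $x<r<y$. Likewise $y'<r<z$, a contradiction. ∎

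### 6.4 The path $adbc$

Let $F(U,V)$ be the constraint in which a private centre $s$ is joined to terminals $u,u'$ labelled $U$ and to a terminal $v$ labelled $V$.

**Claim.** *Suppose the network contains $F(U,V)$ and edge constraints $UU^+$ and $VV^-$. If $<$ is $H$-free, we cannot have both $V^-\preceq U\prec V$ and $U\prec U^+$.*

*Proof.* Suppose both hold. Take two copies of $F(U,V)$ sharing $v$, with other vertices $s_j,u_j,u'_j$ for $j=1,2$. Attach to $v$ a leaf $a$ labelled $V^-$. Attach paths $u'_j,c_j,d_j$, with $c_j$ labelled $U^+$ and $d_j$ labelled $U$. Realize this tree with
$$a<u_1<u_2<d_1<d_2<u'_1<u'_2<v,c_1,c_2 .$$

If $s_j>v$, then $(a,u_j,v,s_j)$ is an occurrence of $H$. If $s_j<d_j$, then $(s_j,d_j,u'_j,c_j)$ is one. So $d_j<s_j<v$ for both $j$.

If $s_1<s_2$, then $(u_2,s_1,s_2,v)$ is an occurrence. Otherwise $(u_1,s_2,s_1,v)$ is one. ∎

Reduce from Non-betweenness. For "$Y$ is not between $X$ and $Z$", add new variables $W,W'$, the edge constraints $XW$, $ZW$, $YW'$, and the constraints
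$$F(W,X),\qquad F(W,Z),\qquad F(W',Y),\qquad F(Y,W).$$

*Soundness.* Apply the claim to $F(W,X)$, with $U^+=X$ and $V^-=W$. It gives $X\prec W$. Similarly $Z\prec W$ and $Y\prec W'$.

If $X\prec Y\prec Z$, the claim is contradicted by $F(Y,W)$, with $U^+=W'$ and $V^-=X$. The case $Z\prec Y\prec X$ is symmetric.

*Completeness.* Define the *span* of a vertex $v$ as the closed interval from the first vertex of $N(v)\cup\{v\}$ to $v$. In an occurrence of $H$, the vertices $d$ and $b$ are earlier neighbours of $c$, and $d$ lies in the span of $b$. So it suffices that the earlier neighbours of each vertex have pairwise disjoint spans.

List the original clouds according to a solution. Insert $V_W$ after the later of $V_X,V_Z$ and before the next original cloud. Insert $V_{W'}$ similarly after $V_Y$. In the first three $F$-constraints, place each centre after its terminal $v$ and before the next cloud vertex. Place all centres of the constraints $F(Y,W)$ at the end.

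Original cloud vertices have no earlier neighbour. Centres of the first three kinds have exactly one.

For a vertex in a new cloud, each earlier neighbour is either an original cloud vertex $v$ or a centre placed just after such a $v$. These vertices $v$ are distinct, since $G$ has no triangle or 4-cycle. The spans are therefore disjoint.

Finally, a centre of $F(Y,W)$ has two neighbours in $V_Y$, whose spans are single points, and one neighbour in $V_W$. The span of the latter begins in $V_X\cup V_Z\cup V_W$. It misses $V_Y$, because $Y$ is not between $X$ and $Z$. ∎

## 7. Cliques with a pendant, and bulls

Let $w_1<\dots<w_t$ be the largest clique of $H$. Here $t\ge3$, and $t=3$ for a bull. A pendant is *inner* if it lies between $w_1$ and $w_t$. We describe ordered bulls by words, as we did for paths.

**Lemma 7.** *Up to reversal and complementation, one of the following holds.*

* **(A)** *The first vertex of $H$ is a pendant at $w_1$. If $H$ is a bull, it is $adbzc$, $abdzc$ or $abzdc$.*
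* **(B)** *The first vertex of $H$ is $w_1$, and it has an inner pendant. If $H$ is a bull, then the nose is $w_3$ or both pendants are inner.*
* **(C)** *$H$ is a clique with one pendant, attached at $w_i$ for some $1<i<t$.*
* **(D)** *$H$ is a clique with one pendant, which is attached at $w_t$ and is the first vertex.*
* **(E)** *$H$ is the bull $adzcb$.*

*Proof.* For a clique with a pendant, either (C) holds or we may assume that the pendant is attached at $w_1$. It then lies before, inside or after the clique. These cases give (A), (B) and the reversal of (D).

The complement of a bull is a bull with the same nose, in which the roles of $\{a,d\}$ and $\{b,c\}$ are exchanged.

If the nose is an end of the order, reverse to make it last, and complement if necessary to put the first vertex in the triangle. This gives (B). If both ends lie in $\{b,c\}$, or both lie in $\{a,d\}$, we again obtain (B).

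Otherwise one end is a pendant and the other lies in $\{b,c\}$. Complement if necessary to make the ends non-adjacent. We may then assume that $a$ is first and $c$ is last. Of the six resulting words, three are listed in (A). The reversals of $azbdc$ and $azdbc$ satisfy (B). The last word is $adzbc$, and its reversed complement is $adzcb$. ∎

Throughout this section we use the fact that every $K_t$ in $G$ lies in a single copy.

### 7.1 Case (A)

Reduce from 1-in-$t$-SAT. Each clause becomes a clique of $t$ terminals, labelled by its variables.

*Completeness.* List the true clouds first. Their union is independent and meets every $K_t$. So the first vertex of a $K_t$ never has an earlier neighbour.

*Soundness.* Call a variable true if it is $\prec$-first in every clause containing it. Each clause has at most one true variable.

Suppose some clause has none. Its first variable then belongs to another clause that contains an earlier variable. Take the former clause as the root, with terminals $w_1<\dots<w_t$, and attach a copy of the latter at $w_1$. This supplies a pendant $a$ at $w_1$ whose label is smaller than that of $w_1$.

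For a bull, also attach a second copy of the root constraint at $w_3=c$. Its other two terminals have the labels of $w_1=b$ and $w_2=z$. So we can plan one of them in any of the intervals $(a,b)$, $(b,z)$ and $(z,c)$, where it serves as $d$.

A realization of this plan contains $H$, a contradiction. ∎

### 7.2 Case (B)

Reduce from Non-betweenness. The gadget for "$Y$ is not between $X$ and $Z$" contains a complete $(t-1)$-partite graph of terminals with six vertices in each part. Split it into six cliques $R_1,\dots,R_6$, each meeting every part. Label $R_1,R_2,R_3$ by $X$, and label $R_4,R_5,R_6$ by $Z$.

Add a terminal $y$ labelled $Y$, non-adjacent to the other terminals. Add a private vertex $p$ adjacent to all terminals. Enrich the network.

*Completeness.* List the clouds according to a solution. Put $p$ in the gap just before the earlier of $V_X$ and $V_Z$.

Every $K_t$ contains such a vertex $p$ as its first vertex. Any other vertex of the multipartite graph has at least two neighbours in this clique. So the only possible pendant at $p$ is $y$, and $y$ is not inner.

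*Soundness.* By symmetry, suppose $X\prec Y\prec Z$. Take a rich copy with
$$R_1<R_2<R_3<y<R_4<R_5<R_6,$$
in which every $R_i$ lists the parts in the same order. In $H$, let the pendant at $w_1$ lie between $w_j$ and $w_{j+1}$.

Suppose first that $p$ precedes $R_3$. Take the clique consisting of $p$, the last $j-1$ vertices of $R_3$, and the first $t-j$ vertices of $R_4$. Then $y$ is a pendant at $p$ in the required position. The first vertex of $R_3$ is unused, so each interval after $p$ determined by the chosen vertices contains a slot. If $H$ is a bull, richness therefore supplies the second pendant. We have found an occurrence of $H$.

Hence $p$ follows $R_2$. Suppose $w_t$ has no pendant in $H$. Use the clique $R_1\cup\{p\}$. Each interval between consecutive clique vertices contains a slot, so richness supplies the inner pendants. If a pendant is needed after $p$, the last neighbour of the relevant terminal supplies it. Again $H$ occurs.

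It remains to treat a bull with nose $w_2$ and two inner pendants. The reversal of the first argument shows that $p$ does not follow all of $R_4$. So $R_2<p<R_5$. Take a triangle consisting of $p$ and adjacent vertices of $R_1$ and $R_6$. Both of its inner intervals contain slots, so richness supplies both pendants. This is again a contradiction. ∎

### 7.3 Case (C)

Reduce from Non-betweenness. Replace each point $X$ by $t-2$ variables $X_1,\dots,X_{t-2}$.

For "$Y$ is not between $X$ and $Z$", and for each pair of indices $\mu,\nu$, take a complete $(t-1)$-partite graph of terminals. For $j\le t-2$, its $j$th part has three terminals labelled $Y_j$. Its last part has three terminals labelled $X_\mu$ and three labelled $Z_\nu$. Add a private vertex $p$ adjacent to all of them. Enrich the network.

*Completeness.* List the clouds according to a solution, keeping together the clouds that come from one point. Insert $p$ between clouds as follows.

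* If $X$ and $Z$ precede $Y$, put $p$ after their clouds and after exactly $i-2$ clouds of $Y$.
* If $X$ and $Z$ follow $Y$, put $p$ before their clouds and after exactly $i-1$ clouds of $Y$.

The $i$th vertex of every $K_t$ is now private. It has no pendant for that clique, because its gadget is complete multipartite.

*Soundness.* Represent each point by the $(i-1)$st smallest of its variables under $\prec$. Suppose the representatives violate a condition. By symmetry, we may assume that the representative of $Y$ follows $X_\mu$ and precedes $Z_\nu$. Take a rich copy of the corresponding constraint.

Each label has three terminals. Choose the first or the third, so that the second lies between the chosen one and $p$. This gives terminals $x$, $z$ and $y_1<\dots<y_{t-2}$, with $x<y_{i-1}<z$.

Consider the cliques
$$\{p,x,y_1,\dots,y_{t-2}\}\qquad\text{and}\qquad\{p,z,y_1,\dots,y_{t-2}\}.$$
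In each, every interval between consecutive vertices contains a slot. If the $i$th vertex of either clique were a terminal, richness would give it a pendant in any inner interval. Its first and last neighbours would give pendants before and after the clique. So $p$ must be the $i$th vertex of both cliques.

If $p<y_{i-1}$, however, at most $i-2$ vertices precede $p$ in the second clique. If $p>y_{i-1}$, at least $i$ vertices precede it in the first. This is a contradiction. ∎

### 7.4 Case (D)

Reduce from Betweenness. For "$Y$ is between $X$ and $Z$" we use two gadgets. One prevents $Y$ from being first, and the other prevents it from being last.

The first gadget has a clique of $t-1$ terminals labelled $X$ or $Z$, with both labels used. It has one more terminal $y$, labelled $Y$. A private vertex $s$ is joined to the clique and to $y$.

The second gadget has disjoint cliques $Q$ and $Q'$ of terminals labelled $Y$, of sizes $t-1$ and $t-2$. It also has terminals $x,z$ labelled $X,Z$, and private vertices $p,q,s_p,s_q$. Its other edges are as follows:

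* $Q'\cup\{p,q\}$ is a clique;
* $px$ and $qz$ are edges;
* $s_p$ is joined to $Q\cup\{p\}$, and $s_q$ is joined to $Q\cup\{q\}$.

*Completeness.* List the clouds according to a solution, then all vertices $p,q$, and then all vertices $s,s_p,s_q$. Put $p$ after $q$ if $Y$ precedes $X$, and $q$ after $p$ otherwise.

The last vertex of each $K_t$ is private. We check that none of its possible pendants precedes the clique. For $s$, the only one is $y$, and $Y$ is not first in its triple. For $s_p$ and $s_q$, it is $p$ or $q$, which follows $Q$. For the later of $p,q$, the possible pendants are a later private vertex and a terminal that follows $V_Y$.

*Soundness.* In a typical copy, no terminal is the last vertex of a $K_t$. Otherwise its first neighbour would complete an occurrence of $H$.

Suppose $Y\prec X,Z$, and take a typical copy of the first gadget ordered accordingly. Then $s$ is last in its clique, and $y$ completes an occurrence.

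Suppose $X,Z\prec Y$, and take a typical copy of the second gadget ordered accordingly. Then $s_p$ and $s_q$ follow $Q$. So neither $p$ nor $q$ precedes all of $Q$. It follows that $x$ and $z$ precede the clique $Q'\cup\{p,q\}$. The last vertex of that clique is $p$ or $q$, so $x$ or $z$ completes an occurrence. ∎

### 7.5 Case (E)

An occurrence of $adzcb$ is a triangle preceded by two pendants. The first pendant is attached to the last vertex of the triangle, and the second to its middle vertex.

Reduce from Non-betweenness. The gadget for "$Y$ is not between $X$ and $Z$" has a terminal $u$ labelled $X$, a terminal $v$ labelled $Y$, and terminals $u',x,y_0,y_1,y_2,y_3$ labelled $Z$. Its private vertices are $p,q,s_p,s_q$. Its edges are as follows:

* $xpq$ is a triangle, and $pu$, $pu'$ and $qv$ are edges;
* $y_0y_1y_2y_3$ is a 4-cycle;
* $s_p$ is joined to $p$ and all the $y_j$, and $s_q$ is joined to $q$ and all the $y_j$.

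Also add the same gadget with the labels $X$ and $Z$ exchanged. Enrich the network.

*Completeness.* List the clouds according to a solution, then all vertices $p,q$, and then all vertices $s_p,s_q$. In each copy, $v$ either precedes both $u,u'$ or follows both. Put $q$ before $p$ in the first case, and $p$ before $q$ in the second.

For the triangle $xpq$, the only pendants that can precede $x$ at $p$ or $q$ are $u,u',v$. By our choice they come in the wrong order for $H$. Every other triangle ends in $s_p$ or $s_q$. The only possible pendant at that vertex is $p$ or $q$, which does not precede the triangle.

*Soundness.* By symmetry, suppose $X\prec Y\prec Z$. Consider rich copies with
$$u<v<u'<x<y_0<y_1<y_2<y_3 .$$
In such a copy, let $s$ be the earlier of $s_p$ and $s_q$.

We first show that $s<y_1$. Suppose not. By richness, $y_1$ has an outside neighbour $e$ between $x$ and $y_0$. If $p<x$, then $(p,e,y_0,y_1,s_p)$ is an occurrence of $H$. So $p>x$, and similarly $q>x$. Now $(u,v,x,q,p)$ is an occurrence if $q<p$, and $(v,u',x,p,q)$ is one if $p<q$. This contradiction proves that $s<y_1$ in all these copies.

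Write $f(y)$ for the first neighbour of $y$. Take the sets $A_{y_2}$ and $A_{y_3}$ given by Lemma 5 for the plan that produces rich copies. By comparing medians, choose at least half of each set so that all values of $f$ on one half are at most all its values on the other. More than $N$ rich copies have $y_2$ and $y_3$ in these halves.

Suppose the half for $y_3$ has the smaller values. In any of these copies, $f(y_3)$ and $f(y_2)$ are outside neighbours, so they are distinct and precede $s$. Then
$$\bigl(f(y_3),\ f(y_2),\ s,\ y_2,\ y_3\bigr)$$
is an occurrence of $H$.

Suppose instead that the half for $y_2$ has the smaller values. Two of the copies share their terminal $y_1$. Mark the other vertices of one of them with a star, choosing it so that $s<s^*$. Then $f(y_2^*)\le f(y_3)<s$. With respect to the starred copy, $f(y_2^*)$ and $s$ are outside neighbours of $y_2^*$ and $y_1$. Hence
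$$\bigl(f(y_2^*),\ s,\ s^*,\ y_1,\ y_2^*\bigr)$$
is an occurrence of $H$. Both cases are impossible. ∎

## 8. Proof of Theorem 1

Section 2.1 gives the polynomial cases. For every other $H$, Lemma 3 places $H$ or its complement in one of the families treated in Sections 4–7. Those sections prove NP-hardness.

Each reduction outputs a graph of bounded maximum degree, or its complement if we complemented $H$. The number of vertices is linear in the size of the original 3-SAT formula. By the sparsification lemma [10], ETH implies that 3-SAT has no algorithm subexponential in the number of variables plus clauses. It therefore rules out a $2^{o(n)}$-time algorithm for Ord$(H)$. ∎
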